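# SEPARATING CONTAGION FROM HOMOPHILY IN ONE SNAPSHOT OF A NETWORK

Claude

*Autonomous unpublished manuscript*

Linked individuals behave alike because they influence each other (contagion) and because similar people become linked (homophily). The two are widely regarded as inseparable when one network is observed once. We prove that they can be separated in sparse latent variable networks whenever influence is linear. The node effects and the link function are arbitrary, every unobserved determinant of the response may also affect the links, and no covariate, instrument or earlier measurement is needed. The influence mechanism may itself be nonparametric: it is any meromorphic function of the neighborhood averaging matrix, and it is identified up to scale if and only if the node effects are not constant. In particular, the endogenous effect in the linear-in-means model is identified under unrestricted correlated effects. The proof rests on a unique factorization of the covariance along paths of the network. We also treat contextual effects and noisy dynamics, and construct uniformly consistent estimators and honest confidence sets for average degrees of order $o(\log n)$. In block models of bounded degree the rate is polynomial, and generically $n^{-1/2}$.

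*Keywords and phrases:* network cohesion, peer effects, reflection problem, identification.

**1. Introduction.** Li, Levina and Zhu (2019) use the term *network cohesion* for the tendency of linked individuals to have similar responses. They show how to exploit it for prediction by giving each node its own effect. They leave aside where cohesion comes from, and list random networks, causal inference and confidence intervals as open directions. For policy the origin is what matters. If cohesion comes from contagion, an intervention on one person reaches that person's friends. If it comes from homophily, it does not.

Two well-known results explain why this question is usually set aside. Manski (1993) showed that the effect of peers' responses is hard to separate from the effect of their covariates and from unobserved traits that peers share, which he called correlated effects. Shalizi and Thomas (2011) showed that latent homophily leaves contagion nonparametrically unidentified.

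Existing solutions bring in additional information, of three kinds. The first is exogenous variation. Bramoullé, Djebbari and Fortin (2009) take the network to be exogenous up to group effects, Jochmans (2023) takes the links of other people to be exogenous, and Chan et al. (2026) use a randomized network. The second is a network dense enough to reveal the latent traits, which can then be controlled for (Johnsson and Moon, 2021; Auerbach, 2022; Le and Li, 2022; McFowland and Shalizi, 2023; Hayes and Levin, 2026). This requires degrees that grow with the sample size. The third is repeated measurement, which yields tests and bounds (Ver Steeg and Galstyan, 2013; Clark, 2026). None of these covers the plainest data set: one response, measured once, on people who each have a few friends of their own choosing.

We show that such data identify contagion. Our approach is to study the response along paths in the network. Under any latent variable model, the traits along a long isolated path form a reversible Markov chain. The spectral density of any function of that chain, multiplied by its argument, extends to a map of the upper half-plane into itself. Linear contagion multiplies the spectral density by the *square* of an analytic function. A square rotates the complex plane too far to be absorbed by the first factor, so the product can be factored in only one way.

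To our knowledge, this is the first identification result for a simultaneous peer effect that allows arbitrary latent homophily and uses neither exogenous variation nor recovery of the latent traits. It is consistent with Shalizi and Thomas (2011), because it uses two restrictions that they do not impose: influence is linear, and links are sparse and independent given the traits.

Section 2 introduces the model and the estimator. Section 3 states the results, and Section 4 discusses their limits. All proofs are in Appendix A.

## 2. Regression with contagion and homophily.

2.1. *Set-up and notation.* Each of $n$ nodes has an unobserved trait $U_i$. The traits are drawn independently from a distribution $\pi$ on an arbitrary space $\mathcal U$. Given the traits, the entries $A_{ij}=A_{ji}$, $i<j$, of the adjacency matrix are independent, with

$$P(A_{ij}=1\mid U)=\min\{w(U_i,U_j)/n,\,1\}.\tag{2.1}$$

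The kernel $w$ is symmetric, bounded, nonnegative and unknown. This is the sparse inhomogeneous random graph of Bollobás, Janson and Riordan (2007), which includes block models and latent space models.

We assume that $w$ is connected and not bipartite. That is, it does not vanish a.e. on $B\times B^c$ for any $B$ with $0<\pi(B)<1$, nor on $(B\times B)\cup(B^c\times B^c)$ for any $B$. Write

$$\mu(u)=\int w(u,v)\,\pi(dv),\qquad \pi_0(du)\propto e^{-\mu(u)}\pi(du).$$

Thus $\mu$ is the limiting expected degree, and $\pi_0$ is the limiting law of the trait of an isolated node. Let $G$ be the row-normalized adjacency matrix, with zero rows for isolated nodes. It is diagonalizable, with eigenvalues in $[-1,1]$.

2.2. *Linear contagion with arbitrary node effects.* Node $i$ has an effect $R_i=r(U_i)$, where $r\in L^2(\pi)$ is unknown. The trait includes any individual noise, so $R_i$ corresponds to $\alpha_i+\epsilon_i$ in the usual notation, and links may depend on both terms. We observe $A$ and

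$$Y=H(G)R.\tag{2.2}$$

The *influence function* $H$ belongs to the class $\mathcal H$ of nonzero meromorphic functions on $\mathbb C$ that are real on the real line and have no pole in $[-1,1]$. Pure homophily is the case $H=1$. The linear-in-means model

$$Y=\gamma GY+R,\qquad |\gamma|<1,\tag{2.3}$$

has $H(x)=1/(1-\gamma x)$. The class also contains autoregressions of every order, $t$ rounds of opinion averaging, $(1-a+ax)^t$, and continuous diffusion, $e^{t(x-1)}$. A constant factor can be moved between $H$ and $r$, so $H$ can at best be determined up to scale.

Define $h_l$ by $H(\cos\omega)=\sum_{l\in\mathbb Z}h_le^{il\omega}$. These coefficients decay exponentially, and we put $\|H\|=\sum_l|h_l|$.

Two models are *distinguishable* if some sequence of tests between them, based on the observed data, has both error probabilities tending to zero.

2.3. *Cohesion along chains.* A *chain* of length $k$ is a connected component of the network that is a path with $k$ edges, together with an orientation. Its positions are numbered $0,\dots,k$. For $0\le j\le m$, let $\hat c_m(j)$ be the sample covariance between the responses at positions $m$ and $m+j$, taken over all chains of length $2m$.

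For a finite positive measure $\nu$ with compact support in $(-1,1)$, define

$$S_\nu(x)=\int\frac{1-\lambda^2}{1+\lambda^2-2\lambda x}\,\nu(d\lambda).\tag{2.4}$$

PROPOSITION 1. *As $n\to\infty$, $\hat c_m(j)$ converges in probability to a constant $c_m(j)$. As $m\to\infty$, $c_m(j)\to c(j)$, where*

$$\sum_{j\in\mathbb Z}c(|j|)e^{ij\omega}=F(\cos\omega),\qquad F=H^2S_\nu.\tag{2.5}$$

*The measure $\nu$ depends only on $(\pi_0,w,r)$. It is zero if and only if $r$ is a.e. constant.*

Thus cohesion along chains is the product of a contagion factor $H^2$ and a homophily factor $S_\nu$. We write $c_{H,\nu}(j)$ for the coefficients in (2.5).

2.4. *Estimation.* Let $\mathcal H_0\subset\mathcal H$ be compact for $\|\cdot\|$, with $H(0)=1$ for all its members. Fix $b>1$ and $v>0$. For $d\ge1$, let $\mathcal C(d)$ be the class of models with

$$d/b\le w\le bd,\qquad |r|\le1,\qquad \operatorname{Var}_{\pi_0}(r)\ge v,\qquad H\in\mathcal H_0.$$

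No smoothness or rank condition is placed on $w$ or $r$. Put $\rho=1-b^{-2}$ and $K=\lfloor\log n/(120bd)\rfloor$. Let $\mathcal N$ be the set of measures on $[-\rho,\rho]$ with mass in $[b^{-4}v,1]$. The lack of fit of $H$ is

$$\mathcal D(H)=\min_{\nu\in\mathcal N}\ \max_{0\le j\le K}\big|\hat c_{2K}(j)-c_{H,\nu}(j)\big|.\tag{2.6}$$

For each $H$ this is a linear program in $\nu$. The estimator $\hat H$ minimizes $\mathcal D$ over $\mathcal H_0$, and the confidence set is $\{H\in\mathcal H_0:\mathcal D(H)\le\varepsilon_n\}$, with $\varepsilon_n$ given in Theorem 3.4.

2.5. *Connection to other models.*

*Regression with network cohesion.* Li, Levina and Zhu (2019) treat node effects and the linear-in-means model as competitors. Model (2.2) and its extension (3.2) below contain both at once.

*Covariance restrictions.* Graham (2008) and Rose (2017) identify peer effects from second moments by assuming a covariance structure for the errors. We assume no such structure. The restriction (2.4) follows from the way links are formed. Testing contagion through constraints that every homophily model must obey is an idea of Ver Steeg and Galstyan (2013), who use time series of responses.

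*Reversible chains and Nevanlinna functions.* That the autocovariances of a reversible Markov chain form a moment sequence is classical; see Geyer (1992) and Berg and Song (2023). For rational $H$, Proposition 2 below is essentially the uniqueness in the factorization of generalized Nevanlinna functions (Dijksma et al., 2000). We give a direct proof for meromorphic $H$.

**3. Theoretical properties.** Let $\mathbb C_+$ be the open upper half-plane. The function $S_\nu$ is analytic on $\mathbb C\setminus\{x\in\mathbb R:|x|>1\}$, and for $\nu\neq0$ and $x\in\mathbb C_+$,

$$\operatorname{Im}\{xS_\nu(x)\}=\operatorname{Im}(x)\int\frac{1-\lambda^4}{|1+\lambda^2-2\lambda x|^2}\,\nu(d\lambda)>0.\tag{3.1}$$

This property makes the factorization (2.5) unique.

PROPOSITION 2. *Let $H_1,H_2\in\mathcal H$. Let $S_1,S_2$ be analytic on $\mathbb C_+$ with $\operatorname{Im}\{xS_i(x)\}>0$. If $H_1^2S_1=H_2^2S_2$ on $\mathbb C_+$, then $H_1/H_2$ is constant.*

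THEOREM 3.1. *Consider two models $(\pi,w,r,H)$ and $(\pi',w',r',H')$ satisfying (2.1) and (2.2), possibly on different trait spaces. If $r$ is not a.e. constant and $H'/H$ is not constant, the models are distinguishable. Indeed, some $\hat c_m(j)$, with $m$ and $j$ fixed, has different limits under them.*

*Conversely, if $r$ is constant, the law of the data depends on $H$ only through $H(0)$ and $H(1)$.*

In particular, when $r$ is not constant, $\gamma$ in (2.3) is identified. No homophily model of the form (2.1) can imitate a nonzero $\gamma$, conceal it, or change its apparent value.

EXAMPLE 1. Let $w$ be constant in (2.3), so that there is no homophily, and let $\gamma\ne0$. With $s=\sqrt{1-\gamma^2}$ and $z=(1-s)/\gamma$, we get $c(j)=c(0)(1+js)z^j$. Hence $c(0)c(2)<c(1)^2$. Under pure homophily $c(j)=\int\lambda^j d\nu$, and the Cauchy–Schwarz inequality gives $c(0)c(2)\ge c(1)^2$. Adding homophily to the first model can restore this inequality. Theorem 3.1 says that it cannot restore all the constraints at once.

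REMARK 1. Proposition 2 fails if branch points are allowed. The function $(1-\gamma x)^{-1/2}$ applied to white noise gives $F=1/(1-\gamma x)$, which has the form (2.4). This is the spectrum of the conditional autoregression (Besag, 1974), the Gaussian prior that underlies regression with network cohesion. Along chains, that model has the covariance of homophily, whereas the simultaneous autoregression never does.

Next we add $p$ observed covariates $X_i=f(U_i)$, with $f$ square integrable. They may affect the links and may be correlated with $R_i$. Consider

$$Y=H(G)\Big\{R+\sum_{l=1}^pL_l(G)X_{\cdot l}\Big\},\qquad H(0)=1,\tag{3.2}$$

where $L=(L_1,\dots,L_p)$ is a vector of real polynomials. Taking $H=1/(1-\gamma x)$ and $L=\beta+\tau x$ gives Manski's model with arbitrary node effects,

$$Y=\gamma GY+X\beta+GX\tau+\alpha+\epsilon.$$

For parts (b) and (c) below, let $Z$ be a function of $U$ such that $w$ depends on the traits only through $Z$.

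THEOREM 3.2. *Suppose that two models of the form (3.2) are not distinguishable, and that in each the functions $1,r,f_1,\dots,f_p$ are linearly independent.*

*(a) They have the same $H$.*

*(b) If $E\operatorname{Var}(X_i\mid Z_i)$ is positive definite in one of them, they also have the same $L-L(0)$.*

*(c) Suppose further that, in both models, the integral operator with kernel $w$ is injective on square integrable functions of $Z$, and $R_i=\alpha(Z_i)+\epsilon_i$ with $E(\epsilon_i\mid Z_i,X_i)=0$. Then they have the same $L$.*

The three parts identify $\gamma$, $\tau$ and $\beta$ in turn. The condition $\gamma\beta+\tau\ne0$ of Bramoullé, Djebbari and Fortin (2009) is not needed. Some condition such as (c) is necessary for $\beta$, since otherwise $X\beta$ can be absorbed into $R$.

In (2.2) all the noise is present before influence acts. We now allow fresh shocks and measurement error. Let $(Y^t)$ be the stationary solution of

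$$Y^{t+1}=aY^t+gGY^t+R+\epsilon^{t+1},\qquad |a|+|g|<1,\tag{3.3}$$

and suppose we observe only $A$ and $Y=Y^0+e$. Given the traits, the variables $\epsilon_i^t$ and $e_i$ are centered, mutually independent and independent of $A$. Their laws depend only on $U_i$, not on $t$, and they have finite unconditional variances.

The long-run peer effect is $\gamma=g/(1-a)$. The proof shows that $S_\nu$ is meromorphic on $\mathbb C$. Call the model *regular* if $r$ is not constant and at least one of the following holds: the shocks $\epsilon^t$ vanish, $\gamma=0$, or $1/\gamma$ is not a zero of $S_\nu$. For given $(\pi,w,r)$ with $r$ not constant, this excludes at most countably many values of $\gamma$.

THEOREM 3.3. *Two regular models of the form (3.3) with different values of $\gamma$ are distinguishable.*

We return to (2.2) and turn to estimation. Put $t_K=\sup_{H\in\mathcal H_0}\sum_{|l|>K/2}|h_l|$, which tends to zero by compactness.

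THEOREM 3.4. *Let $1\le d=d_n=o(\log n)$ and $\varepsilon_n=C_0(\rho^{K/2}+t_K+n^{-1/4})$, where $C_0$ is a sufficiently large constant depending on $b$ and $\mathcal H_0$.*

*(a) Uniformly over $\mathcal C(d)$, with probability $1-O(n^{-1/4})$ the confidence set contains both $H$ and $\hat H$. Its diameter in $\|\cdot\|$ is bounded by a deterministic sequence tending to zero.*

*(b) If $\mathcal H_0=\{1/(1-\gamma x):|\gamma|\le\gamma_0\}$ with $\gamma_0<1$, the diameter in $\gamma$ is at most $C\log K/K$. Hence, with the same probability,*

$$|\hat\gamma-\gamma|\le C\,\frac{d}{\log n}\,\log\frac{\log n}{d}.$$

The rate is much faster when the homophily is finite dimensional. Suppose that $w$ depends only on a block label $Z\in\{1,\dots,q\}$. Let $\theta$ collect $\gamma$, the block probabilities under $\pi_0$, the block matrix, and the first two moments of $R_i$ within each block.

THEOREM 3.5. *In the setting of Theorem 3.4(b), fix $d$ and restrict $\mathcal C(d)$ to models with $q$ blocks. There are $m_0$, $\kappa>0$ and an estimator $\tilde\gamma$, using only chains of length at most $2m_0$, such that $\tilde\gamma-\gamma=O_P(n^{-\kappa})$ uniformly. For Lebesgue-almost every $\theta$, $\tilde\gamma-\gamma=O_P(n^{-1/2})$.*

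No separation between blocks is required, and the labels cannot be estimated consistently at bounded degree.

**4. Discussion.** In a sparse latent variable network, homophily can be arbitrary in form and still cannot produce every pattern of cohesion. Linear contagion produces patterns that homophily cannot, and one snapshot determines the influence function.

These are results about what the data determine, and they have clear limits. Our estimators use only chains, which are rare unless degrees are small, and they give nothing once degrees are large compared with $\log n$. We do not claim that the rate in Theorem 3.4 is optimal, and $m_0$ and $\kappa$ in Theorem 3.5 are not explicit. A practical method should use all paths in the network. We also rely on linear influence and on conditionally independent links. Which nonlinear mechanisms can be separated from homophily, and what survives under strategic link formation, remain open.

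## APPENDIX A: PROOFS

Constants $c,C>0$ may change from line to line. In the proof of Theorem 3.4 they depend only on $b$, $v$ and $\mathcal H_0$.

Let $\mathsf P_k$ be the probability measure on $\mathcal U^{k+1}$ proportional to

$$\prod_{a=1}^kw(u_{a-1},u_a)\prod_{a=0}^k\pi_0(du_a).$$

For a function $\phi$ on $\mathcal U^{k+1}$, let $N(\phi)$ be the sum of $\phi(U_{i_0},\dots,U_{i_k})$ over all chains $(i_0,\dots,i_k)$ of length $k$. Put

$$I(\phi)=\int\phi\,\prod_{a=1}^kw(u_{a-1},u_a)\prod_{a=0}^ke^{-\mu(u_a)}\pi(du_a).$$

LEMMA 1. *Let $w\le W$ with $W\ge1$, let $k\ge1$ and $16k^2W^2\le n$, and let $|\phi|\le1$. Then*

$$|EN(\phi)/n-I(\phi)|\le Ck^2W^2I(1)/n,\qquad \operatorname{Var}N(\phi)\le CW^2n.$$

*For a fixed model, fixed $k$ and any $\phi\in L^1(\pi^{\otimes(k+1)})$, $N(\phi)/N(1)\to\int\phi\,d\mathsf P_k$ in probability.*

PROOF. There are $n^{k+1}e^{O(k^2/n)}$ ordered tuples of distinct nodes. Given its traits $u_0,\dots,u_k$, a tuple is a chain with probability

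$$\prod_{a=1}^k\frac{w(u_{a-1},u_a)}n\ \prod_{a'>a+1}\Big(1-\frac{w(u_a,u_{a'})}n\Big)\ \bigg[\int\prod_{a=0}^k\Big(1-\frac{w(u_a,v)}n\Big)\pi(dv)\bigg]^{n-k-1}.$$

The last two factors together equal $\exp\{-\sum_a\mu(u_a)+O(k^2W^2/n)\}$. This gives the first bound.

Generate the edges from independent uniform variables $\xi_{ij}$, and resample the block $(U_i,(\xi_{ij})_{j<i})$. Only $U_i$ and the edges at $i$ change. Let $D_i$ and $D_i'$ be the old and new degrees of $i$. A component containing neither $i$ nor a new neighbor of $i$ survives unchanged, and the same holds with old and new exchanged. So $N(\phi)$ changes by at most $2(2+D_i+D_i')$. Since $ED_i^2\le2W^2$, the Efron–Stein inequality gives the second bound.

Finally, $E|N(\phi)|/n\le W^k\|\phi\|_{L^1}$. Truncating $\phi$ therefore gives $N(\phi)/n\to I(\phi)$ for every integrable $\phi$. We have $I(1)>0$, because connectedness makes $\mu$ positive a.e. □

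PROOF OF PROPOSITION 1. On a chain of length $k$, $G$ is the transition matrix of the reflecting random walk. Let $[l]$ be the distance from $l$ to $2k\mathbb Z$. Extend a vector on the chain to $\mathbb Z$ by $l\mapsto[l]$. Then $G$ acts by averaging the two adjacent entries, an operation with Fourier multiplier $\cos\omega$. Hence

$$Y_a=\sum_{l\in\mathbb Z}h_lR_{[a+l]},\qquad 0\le a\le k.\tag{A.1}$$

By Lemma 1, $\hat c_m(j)$ converges to $c_m(j)=\operatorname{Cov}_{\mathsf P_{2m}}(Y_m,Y_{m+j})$.

The operator $(T\phi)(u)=\int w(u,v)\phi(v)\pi_0(dv)$ is compact and self-adjoint on $L^2(\pi_0)$. Since $w$ is connected, Jentzsch's theorem (Schaefer, 1974, Chapter V) shows that $\lambda_0=\|T\|$ is a simple eigenvalue, with a unit eigenfunction $\psi>0$ a.e. If $T\phi=-\lambda_0\phi$ with $\phi\neq0$, then $|\phi|$ is a multiple of $\psi$ and $w(u,v)\phi(u)\phi(v)\le0$ a.e., so $w$ would be bipartite. All other eigenvalues are therefore bounded in modulus by a constant smaller than $\lambda_0$. As $T$ maps $L^2$ boundedly into $L^\infty$, the function $\psi$ is bounded and

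$$\lambda_0^{-s}T^s1\to\langle1,\psi\rangle\psi\quad\text{uniformly as }s\to\infty.\tag{A.2}$$

Under $\mathsf P_{2m}$, the traits at positions $m-l,\dots,m+l$, relabeled $u_{-l},\dots,u_l$, have density proportional to

$$(T^{m-l}1)(u_{-l})\prod_{-l<a\le l}w(u_{a-1},u_a)\,(T^{m-l}1)(u_l)$$

with respect to the product of copies of $\pi_0$. By (A.2), this density converges uniformly to that of the stationary Markov chain with transition kernel and invariant law

$$Q(u,dv)=\frac{w(u,v)\psi(v)}{\lambda_0\psi(u)}\pi_0(dv),\qquad \pi_*=\psi^2\pi_0.$$

Multiplication by $\psi$ makes $Q$ on $L^2(\pi_*)$ unitarily equivalent to $T/\lambda_0$, and sends the constants to multiples of $\psi$. Let $\nu$ be the spectral measure of $Q$ at $r-\int r\,d\pi_*$. It has compact support in $(-1,1)$, and in the stationary chain

$$\operatorname{Cov}(R_0,R_j)=\int\lambda^{|j|}\nu(d\lambda).$$

Its mass is $\operatorname{Var}_{\pi_*}(r)$, which vanishes only for constant $r$ because $\pi_*$ and $\pi$ are equivalent.

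The trait at position $a$ has $\pi_0$-density $(T^a1)(T^{k-a}1)/\langle1,T^k1\rangle$ under $\mathsf P_k$. By (A.2) this is bounded uniformly in $a$ and $k$, and hence so is $ER_a^2$. Dominated convergence in (A.1) gives

$$c_m(j)\to\sum_{l,l'}h_lh_{l'}\int\lambda^{|j+l'-l|}\nu(d\lambda).\tag{A.3}$$

Since $\sum_j\lambda^{|j|}e^{ij\omega}=(1-\lambda^2)/(1+\lambda^2-2\lambda\cos\omega)$, this is (2.5). □

PROOF OF PROPOSITION 2. Put $\chi=H_1/H_2$. On $\mathbb C_+$,

$$\chi(x)^2=\frac{xS_2(x)}{xS_1(x)}.$$

The numerator and denominator have arguments in $(0,\pi)$, so the ratio is finite and lies outside $(-\infty,0]$. Thus $\chi$ is analytic on $\mathbb C_+$ and $\operatorname{Re}\chi$ does not vanish there. Replacing $\chi$ by $-\chi$ if necessary, we have $\operatorname{Re}\chi>0$ on $\mathbb C_+$.

Since $\chi(\bar x)=\overline{\chi(x)}$, the same holds on the lower half-plane. The meromorphic function $1/(1+\chi)$ is therefore bounded by one off the real line. It has no poles, so by Liouville's theorem it is constant. □

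PROOF OF THEOREM 3.1. If some $c_m(j)$ differs between the models, thresholding $\hat c_m(j)$ distinguishes them. Otherwise Proposition 1 gives $H^2S_\nu=H'^2S_{\nu'}$ on $(-1,1)$, and then on $\mathbb C_+$ by analytic continuation. Since $\nu\ne0$, also $\nu'\neq0$. By (3.1) and Proposition 2, $H'/H$ is constant.

If $r$ is a constant $r_0$, then $Y_i=r_0H(0)$ at isolated nodes and $Y_i=r_0H(1)$ at all others. □

PROOF OF THEOREM 3.2. Apply the proof of Proposition 1 to the vector $(r,f)$. Because $Q$ is self-adjoint, $\nu$ becomes a measure $\boldsymbol\nu$ with values in the real positive semidefinite matrices. Its total mass is the covariance matrix of $(r,f)$ under $\pi_*$, which is positive definite. Define $\mathbf S$ from $\boldsymbol\nu$ by (2.4). The limiting spectral matrix of $(Y,X)$ along chains is

$$\mathbf F=\begin{pmatrix}H&HL\\0&I\end{pmatrix}\begin{pmatrix}S_{RR}&S_{RX}\\S_{XR}&S_{XX}\end{pmatrix}\begin{pmatrix}H&HL\\0&I\end{pmatrix}^{T}.$$

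Models that are not distinguishable have the same $\mathbf F$ on $(-1,1)$, and hence on $\mathbb C_+$.

(a) By (3.1), the matrix $M=x\mathbf S(x)$ has positive definite imaginary part on $\mathbb C_+$. So $M$ and its principal submatrices are invertible, and $\operatorname{Im}M^{-1}=-M^{-1}(\operatorname{Im}M)(M^{-1})^*$ is negative definite. The Schur complement

$$S_{R\cdot X}=S_{RR}-S_{RX}S_{XX}^{-1}S_{XR}$$

satisfies $xS_{R\cdot X}=1/(M^{-1})_{11}$, and so $\operatorname{Im}(xS_{R\cdot X})>0$. The corresponding Schur complement of $\mathbf F$ equals $H^2S_{R\cdot X}$. Proposition 2 and the normalization give $H=H'$.

(b) The remaining blocks of $\mathbf F$ give $S_{XX}=S'_{XX}$ and

$$(L-L')S_{XX}=S'_{RX}-S_{RX}.\tag{A.4}$$

At $x=iy$, the integrand in (2.4) has modulus at most one and tends to $1\{\lambda=0\}$ as $y\to\infty$. So $\mathbf S(iy)\to\boldsymbol\nu\{0\}$, which is the Gram matrix of the projections of $r,f_1,\dots,f_p$ onto $\ker Q$.

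The functions $\mu$ and $\psi$ depend only on $Z$. Conditional laws given $Z$ therefore agree under $\pi$ and $\pi_*$, and every function with conditional mean zero given $Z$ lies in $\ker Q$. Hence $\boldsymbol\nu_{XX}\{0\}\succeq E_{\pi_*}\operatorname{Var}(X\mid Z)\succ0$. By (A.4), the polynomial $L-L'$ is bounded along the positive imaginary axis, so it is constant.

(c) By injectivity, $\ker Q$ consists exactly of the functions with conditional mean zero given $Z$. The projections of $r$ and $f$ onto it are $\epsilon$ and $X-E(X\mid Z)$, which are orthogonal. Thus $\boldsymbol\nu_{RX}\{0\}=0$ in both models. Letting $y\to\infty$ in (A.4) gives $L=L'$. □

PROOF OF THEOREM 3.3. The observed response is

$$Y=(1-a)^{-1}(I-\gamma G)^{-1}R+\sum_{t\ge0}(aI+gG)^t\epsilon^{-t}+e.$$

Include the shocks and errors in the traits. The filters here have summable norms, so the proof of Proposition 1 applies. In the stationary chain the shocks and errors are white noises, uncorrelated with each other and with $R$. If their variances are $\sigma^2$ and $\sigma_e^2$, then

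$$xF(x)=\frac{xS_\nu(x)}{(1-a)^2(1-\gamma x)^2}+\frac{\sigma^2}2\Big(\frac x{1-a-gx}+\frac x{1+a+gx}\Big)+\sigma_e^2x.$$

Since $Q$ is compact, $\nu$ is discrete, and its atoms can accumulate only at zero. An atom at $\lambda\ne0$ gives a pole of $S_\nu$ at $(1+\lambda^2)/(2\lambda)$. So $S_\nu$ and $F$ are meromorphic on $\mathbb C$, and $F$ is determined by its values on $(-1,1)$.

A meromorphic function that is real on the real line and maps $\mathbb C_+$ into itself has only real, simple zeros and poles. Its derivative is positive at the zeros and its residue is negative at the poles. This applies to $xS_\nu$ and to the two fractions multiplying $\sigma^2/2$. Consequently every pole of $xF$ other than $1/\gamma$ is simple with negative residue.

Suppose $\gamma\neq0$. If $1/\gamma$ is not a zero of $S_\nu$, then $xF$ has a pole of order at least two there. If it is a zero, regularity gives $\sigma=0$, and $xF$ has a simple pole there with positive residue. So $xF$ has no exceptional pole when $\gamma=0$, and exactly one, at $1/\gamma$, otherwise. Thus $F$ determines $\gamma$, and models with different $\gamma$ differ in some $c_m(j)$. □

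PROOF OF THEOREM 3.4. Put $k=4K$.

*Step 1: mixing.* Consider any transition kernel proportional to $w(u,u')\phi(u')\pi_0(du')$, with $\phi\ge0$. It dominates $b^{-2}$ times a probability measure that does not depend on $u$, so it contracts total variation by the factor $\rho$.

Applied to $Q$, this gives $\int\lambda^{2j}d\nu\le C\rho^{2j}$ for all $j$, so $\nu$ is supported in $[-\rho,\rho]$. Also $\sup\psi\le b^2\inf\psi$, so $\psi^2\ge b^{-4}$ and $\operatorname{Var}_{\pi_*}(r)\ge b^{-4}v$. Hence $\nu\in\mathcal N$.

Given the traits at positions $0$ and $k$, the law of the other traits is the same under $\mathsf P_k$ as under the stationary chain. Read in either direction, this conditional law is Markov with transitions of the form above. Changing either endpoint therefore changes the law of positions $s,\dots,k-s$ by at most $\rho^s$ in total variation. Take $s=\lfloor K/2\rfloor$ and truncate (A.1) at $|l|\le K/2$. This gives

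$$\max_{0\le j\le K}|c_{2K}(j)-c_{H,\nu}(j)|\le C(\rho^{K/2}+t_K).$$

*Step 2: sampling error.* We have

$$I(1)\ge b^{-k}e^{-bd(k+1)}\ge e^{-3bdk}\ge n^{-1/10}.$$

Apply Lemma 1 with $W=bd$ to the $O(K)$ bounded functions $1$, $Y_{2K+j}$ and $Y_{2K}Y_{2K+j}$. By Chebyshev's inequality, all of them satisfy $|N(\phi)/n-I(\phi)|\le n^{-1/4}I(1)$, except on an event of probability at most $CKd^2n^{-3/10}=O(n^{-1/4})$. Off this event, $\max_j|\hat c_{2K}(j)-c_{2K}(j)|\le Cn^{-1/4}$. With Step 1 this gives $\mathcal D(\hat H)\le\mathcal D(H)\le\varepsilon_n$.

*Step 3: diameter.* For any two members $H,H'$ of the confidence set, there are $\nu,\nu'\in\mathcal N$ with

$$\max_{0\le j\le K}|c_{H,\nu}(j)-c_{H',\nu'}(j)|\le2\varepsilon_n.\tag{A.5}$$

The set $\mathcal H_0\times\mathcal N$ is compact when $\mathcal N$ has the weak topology, and each $c_{H,\nu}(j)$ is continuous on it by (A.3). Suppose that pairs satisfying (A.5) stayed a fixed distance apart in $\|\cdot\|$ along a subsequence. Since $K\to\infty$ and $\varepsilon_n\to0$, a limit point would have $H\neq H'$ and $H^2S_\nu=H'^2S_{\nu'}$. This contradicts Proposition 2 and the normalization, and proves (a).

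*Step 4: the rate.* In case (b), $\varepsilon_n\le Ce^{-cK}$. The functions $F=H^2S_\nu$ are analytic and uniformly bounded on a fixed complex neighborhood of $[-1,1]$, so $|c_{H,\nu}(j)|\le Ce^{-cj}$. The coefficients in (A.5) therefore differ by at most $Ce^{-c\max(K,j)}$ for every $j\ge0$. Summing the Chebyshev series (2.5) gives $|F-F'|\le Ce^{-cK}$ on a smaller fixed neighborhood of $[-1,1]$.

Change variables to $\zeta=1/x$, and write

$$\Phi(\zeta)=\frac{S_\nu(1/\zeta)}{\zeta}=\int\frac{\eta(ds)}{\zeta-s}.$$

Here $\eta$ is the image of $(1-\lambda^2)(1+\lambda^2)^{-1}\nu(d\lambda)$ under $\lambda\mapsto2\lambda/(1+\lambda^2)$. It is a measure on $[-1,1]$ with mass in $[c,1]$. Define $\Phi'$ in the same way from $\nu'$, and put

$$\Delta(\zeta)=(\zeta-\gamma')^2\Phi(\zeta)-(\zeta-\gamma)^2\Phi'(\zeta)=\frac{(\zeta-\gamma)^2(\zeta-\gamma')^2}{\zeta^3}\,(F-F')(1/\zeta).$$

Then $|\Delta|\le Ce^{-cK}$ on the disc $|\zeta-2|\le2y_0$, for some fixed $y_0\le1/4$.

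Let $\delta=|\gamma-\gamma'|\in(0,2)$ and $\zeta_0=(\gamma+\gamma')/2+i\delta/2$. The numbers $(\zeta_0-\gamma)^2$ and $(\zeta_0-\gamma')^2$ are $i\delta^2/2$ and $-i\delta^2/2$ in some order. Both $\Phi$ and $\Phi'$ have negative imaginary part on $\mathbb C_+$. Hence

$$|\Delta(\zeta_0)|=\tfrac12\delta^2\,|\Phi(\zeta_0)+\Phi'(\zeta_0)|\ge\tfrac12\delta^2\,|\operatorname{Im}\Phi(\zeta_0)|\ge c\delta^3.$$

Now put $y=y_0\delta/2$. On the half-plane $\operatorname{Im}\zeta\ge y$, the function $\Delta(\zeta)/(\zeta+i)^2$ is analytic and bounded by $C/\delta$. On the boundary segment $\{s+iy:|s-2|\le y_0\}$ it is bounded by $Ce^{-cK}$. Seen from $\zeta_0$, this segment has harmonic measure at least $c\delta$.

The two-constants theorem (Ransford, 1995, Section 4.3) bounds a bounded analytic function by the geometric mean of its two boundary bounds, weighted by harmonic measure. It gives

$$c\delta^3\le(C/\delta)\,e^{-cK\delta}.$$

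If $\delta\ge1/K$, it follows that $K\delta\le C\log K$. This proves (b). □

PROOF OF THEOREM 3.5. Denote the block probabilities under $\pi_0$ by $p_z$, the block matrix by $B$, and the within-block moments by $r_{1z}$ and $r_{2z}$. Let $\Theta$ be the set of $\theta$ for which $p$ is a probability vector, $B$ is symmetric, and

$$|\gamma|\le\gamma_0,\quad d/b\le B_{zz'}\le bd,\quad r_{1z}^2\le r_{2z}\le1,\quad \sum_zp_zr_{2z}-\Big(\sum_zp_zr_{1z}\Big)^2\ge v.$$

This set is compact and semialgebraic. Each $c_m(j)$ is a rational function of $\theta$ whose denominator does not vanish on $\Theta$. The limit (A.3) uses only $(\pi_0,w,r,H)$, so it holds at every point of $\Theta$. By Proposition 2, two points of $\Theta$ at which all the $c_m(j)$ agree have the same $\gamma$.

After clearing denominators, these equalities are polynomial equations in $(\theta,\theta')$. By Hilbert's basis theorem, those with $m\le m_0$ imply all the others, for some finite $m_0$. Put $M(\theta)=(c_m(j))_{j\le m\le m_0}$. Then $M(\theta)=M(\theta')$ implies $\gamma=\gamma'$.

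Łojasiewicz's inequality states that if $\phi_1,\phi_2$ are continuous semialgebraic functions on a compact semialgebraic set, and $\phi_1$ vanishes wherever $\phi_2$ does, then $|\phi_1|^N\le C|\phi_2|$ for some $N$ and $C$ (Bochnak, Coste and Roy, 1998, Section 2.6). Thus

$$|\gamma-\gamma'|^N\le C\|M(\theta)-M(\theta')\|\qquad\text{on }\Theta\times\Theta.$$

Let $\tilde\theta$ minimize the distance from $M(\cdot)$ to the vector of the $\hat c_m(j)$, and let $\tilde\gamma$ be its first coordinate. Lemma 1 gives $\|M(\tilde\theta)-M(\theta)\|=O_P(n^{-1/2})$ uniformly. The first claim follows with $\kappa=1/(2N)$.

For the second claim, write $\gamma=\Gamma(M(\theta))$, where $\Gamma$ is a semialgebraic function on $M(\Theta)$. Let $D$ be the generic rank of the rational map $M$, so that $\dim M(\Theta)\le D$. By cell decomposition, $M(\Theta)$ is a finite disjoint union of semialgebraic $C^1$ submanifolds, on each of which $\Gamma$ is $C^1$. The frontier of each piece has smaller dimension than the piece (van den Dries, 1998, Chapters 4 and 7).

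Let $E$ be the union of all the frontiers and of the pieces of dimension less than $D$. Then $\dim E<D$. The semialgebraic set $M^{-1}(E)$ has empty interior, since $M$ has rank $D$ on a dense open set, and so it is Lebesgue null. If $M(\theta)\notin E$, then near $M(\theta)$ the set $M(\Theta)$ coincides with a single piece, and $\Gamma$ is Lipschitz there. Hence $\tilde\gamma-\gamma=O_P(n^{-1/2})$. □
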